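# Sharp convergence rates for the spectral element $p$-multigrid algorithm with Schwarz and Jacobi smoothers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the convergence factor of the $p$-multigrid V-cycle for spectral element discretizations of the Poisson problem in two and three dimensions. The degree is reduced by a bounded factor on each level, and the smoother consists of $m$ additive or symmetric multiplicative Schwarz steps on elements extended by $\ell$ layers of Gauss–Lobatto nodes. We prove that one minus the convergence factor is comparable to $\min\{1,m(\ell+1)^2/p\}$. Hence, for fixed $m$, the algorithm is robust in $p$ if and only if the overlap is at least of order $\sqrt p$ nodes. For the point Jacobi smoother the corresponding quantity is $\min\{1,m/(p\log p)\}$. With Chebyshev smoothing, $m$ is replaced by $m^2$ in both cases. The bounds hold on every shape-regular mesh of a Lipschitz polygon or polyhedron. We also show that a fixed overlap cannot be repaired by weighting the local corrections, nor by conjugate gradient acceleration of the symmetric cycle.

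## Introduction

Multigrid in the polynomial degree is among the most widely used solvers for high-order discretizations of elliptic problems. For spectral elements it goes back to Rønquist and Patera [20], who used a point Jacobi smoother. Lottes and Fischer [14] replaced it by overlapping Schwarz iterations on slightly enlarged elements. Later variants include multiplicative element-wise smoothers [11], nonuniformly weighted smoothers [23] and Chebyshev-accelerated smoothers [13, 19]. Methods of this type serve as pressure solvers in large-scale flow codes [19].

The theory covers different situations. Maday and Muñoz [15] analysed the Jacobi smoother in one dimension; in two dimensions, a deterioration of the convergence factor like $1-c/p$ was reported in [16]. Schwarz methods on whole vertex patches are robust in $p$ [18, 22], but their local problems are much larger than an element. For enlarged elements and a lowest-order coarse space, the condition number is bounded by $C(1+1/\delta)$, where $\delta$ is the relative width of the overlap [9, 25]. A fixed number of node layers gives $\delta\approx p^{-2}$, and robustness follows from this bound only if the number of layers is proportional to $p$. The weighted smoother of [14] was identified with a restricted Schwarz method in [12], and local Fourier analyses for given degrees are available in [24].

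As recalled in [6], the intermediate levels in [14] are meant to overcome the lack of robustness caused by a small overlap. To our knowledge, it has not been established whether they do. The experiments in [23] show a loss of performance at $p=32$ with one layer of overlap, which is removed there by taking about $p/8$ layers.

Our goal is to answer this question and to find the overlap that is actually needed. Let $\mu=m$ for $m$ stationary smoothing steps and $\mu=m^2$ for a Chebyshev smoother of degree $m$. For the error operator $E_s$ of the symmetric V-cycle with degree halving, we prove
$$
1-\|E_s\|\approx\min\Big\{1,\frac{\mu(\ell+1)^2}{p}\Big\}\quad\text{(Schwarz)},\qquad
1-\|E_s\|\approx\min\Big\{1,\frac{\mu}{p\log p}\Big\}\quad\text{(Jacobi)}.
$$
Thus the intermediate levels reduce the loss from $p^2$ to $p$ but do not remove it, and the threshold is $\ell\approx\sqrt p$. The reason is geometric. An error that oscillates along a face, just above the coarse degree, decays over a relative distance $1/p$, whereas $\ell$ node layers span only $\ell^2/p^2$. The two-sided estimates require no convexity of the domain and no quasi-uniformity of the mesh. For nonsymmetric weighted smoothers we prove that an overlap of order $\sqrt p$ is necessary; we do not prove that it is sufficient.

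Section 1 introduces the discretization and Section 2 the algorithm. The convergence analysis is carried out in Section 3. Section 4 deals with weighted smoothers and Krylov acceleration, and Section 5 compares the results with published experiments.

We write $\|\cdot\|_{s,\omega}$ and $|\cdot|_{s,\omega}$ for the Sobolev norms and seminorms on $\omega$, omitting $\omega$ when it is the whole domain. The notation $x\lesssim y$ means $x\le Cy$, with $C$ depending only on the domain and on the constants in assumptions (**A1**)–(**A3**) below; $x\approx y$ means $x\lesssim y\lesssim x$. Finally, $\mathbb P_n$ and $\mathbb Q_n$ are the polynomials of degree at most $n$ in one variable and in each variable, respectively, and $L_n$ is the Legendre polynomial of degree $n$.

## 1 The model problem and the spectral element method

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polygon or polyhedron. Given $f\in H^{-1}(\Omega)$, we seek $u\in H^1_0(\Omega)$ such that
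$$
a(u,v):=(\nabla u,\nabla v)_{0,\Omega}=f(v)\qquad\forall v\in H^1_0(\Omega).
$$
We first describe the hierarchy of discretizations and then collect the Gauss–Lobatto–Legendre (GLL) estimates used in the analysis.

### 1.1 Discrete spaces and bilinear forms

Let $\mathcal T$ be a mesh of $\Omega$ with at least two elements. Each element $K$, of diameter $h_K$, is the image of $\widehat K=[-1,1]^d$ under a multilinear bijection $F_K$. We write $\hat v=v\circ F_K$ and denote the reference coordinates by $t_1,\dots,t_d$.

- (**A1**) **Shape regularity.** Two distinct elements are disjoint or meet in a common vertex, edge or face. We have $|DF_K|\lesssim h_K$ and $|(DF_K)^{-1}|\lesssim h_K^{-1}$. There is $c>0$ such that $\operatorname{dist}(K,K')\le ch_K$ implies $h_{K'}\approx h_K$.

In particular, each element meets a bounded number of others. Let $h$ be the piecewise constant function with values $h_K$, and set $\|v\|_h=\|h^{-1}v\|_0$. The spectral element space of degree $n\ge1$ is
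$$
S_n=\{v\in H^1_0(\Omega): v\circ F_K\in\mathbb Q_n\ \ \forall K\in\mathcal T\}.
$$
We fix degrees $1\le p_0<\dots<p_J=p$, with $J\ge1$ and $p_j\ge\frac32p_{j-1}$, and set $V_j=S_{p_j}$. Level $j$ carries a bilinear form $a_j$, with norm $\|\cdot\|_{a_j}$ and operator $A_j:V_j\to V_j'$.

- (**A2**) **Level forms.** Either $a_j=a$ for all $j$, or all elements are affine and each $a_j$ is obtained from $a$ by the tensor GLL rule with $p_j+1$ points per direction.

In the second case the forms are non-inherited. In both cases,
$$
|v|_1^2\le\|v\|_{a_j}^2\le3^d|v|_1^2,\qquad a_j(v,w)=a(v,w)\qquad\forall v\in V_j,\ w\in V_{j-1}. \tag{1.1}
$$
Indeed, on an affine element the components of $\nabla v$ pull back to $\mathbb Q_{p_j}$, so (1.3) below applies, and the rule is exact for degree $p_j+p_{j-1}\le2p_j-1$.

### 1.2 Gauss–Lobatto bounds

Let $-1=\xi_0<\dots<\xi_n=1$ and $\rho_0,\dots,\rho_n$ be the GLL nodes and weights of degree $n$. We use the following known facts; see [2] and, for the second part of (1.3), [8, 9]. For $0\le i<n$,
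$$
1+\xi_{i+1}\approx\frac{(i+1)^2}{n^2},\qquad \xi_{i+1}-\xi_i\approx\rho_i\approx\rho_{i+1}\approx\frac{\min\{i+1,n-i\}}{n^2}. \tag{1.2}
$$
For $v\in\mathbb P_n$, with norms on $(-1,1)$,
$$
\|v\|_0^2\le\sum_{i}\rho_iv(\xi_i)^2\le3\|v\|_0^2,\qquad |v|_1^2\approx\sum_{i<n}\rho_i^{-1}\big(v(\xi_{i+1})-v(\xi_i)\big)^2. \tag{1.3}
$$
The tensor GLL interpolant $I_n$ satisfies
$$
\|v-I_nv\|_{s,\widehat K}\lesssim n^{s-3}\|v\|_{3,\widehat K},\qquad s=0,1. \tag{1.4}
$$
We also denote by $I_n$ the corresponding global interpolant.

We shall compare sums over degrees of freedom with Sobolev norms by means of (1.2) and (1.3), as is done in [1] for a $p$-multigrid method with non-inherited forms. For a direction $r\in\{1,\dots,d\}$, let $x'$ run over the GLL grid in the other $d-1$ directions, with product weights $\rho_{x'}$. We write $v(x',\cdot)$ for the restriction of $v$ to the corresponding grid line.

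**Lemma 1.1** (nodal norms). *For $v\in\mathbb Q_n$ and $N\ge1$,*
$$
|v|_{1,\widehat K}^2\approx\sum_r\sum_{x'}\rho_{x'}\sum_{i<n}\rho_i^{-1}\big(v(x',\xi_{i+1})-v(x',\xi_i)\big)^2, \tag{1.5}
$$
$$
\Lambda(v):=\sum_r\sum_{x'}\rho_{x'}\max_{[-1,1]}v(x',\cdot)^2\lesssim N^{-1}\big(|v|_{1,\widehat K}^2+N^2\|v\|_{0,\widehat K}^2\big). \tag{1.6}
$$

*Proof.* On each grid line, use the second part of (1.3) for (1.5), and the inequality $\max w^2\lesssim N^{-1}|w|_1^2+N\|w\|_0^2$ for (1.6). Then apply the first part of (1.3) in the transversal directions. ∎

## 2 Multigrid algorithm with Schwarz and Jacobi smoothers

This section describes the algorithm for the problem $A_Jy=f$. Prolongation is the inclusion $V_{j-1}\subset V_j$, and residuals are restricted as functionals. The smoother on level $j$ has an $a_j$-selfadjoint error operator $G_j$, defined in Section 2.2, and we set $G_0=0$.

**Algorithm 1.** $\mathtt{MG}(j,g)$ for $g\in V_j'$. If $j=0$, return $A_0^{-1}g$. Otherwise set $x=0$ and perform:

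1. *Pre-smoothing:* $x\leftarrow x+(I-G_j)A_j^{-1}(g-A_jx)$.
2. *Coarse correction:* $x\leftarrow x+\mathtt{MG}\big(j-1,(g-A_jx)|_{V_{j-1}}\big)$.
3. *Post-smoothing:* $x\leftarrow x+(I-G_j)A_j^{-1}(g-A_jx)$, and return $x$.

We write $M=\mathtt{MG}(J,\cdot)$ and $E_s=I-MA_J$. We denote by $E$ the error operator of the cycle in which step 1 is omitted on all levels. Operator norms and adjoints refer to $a_J$.

### 2.1 Local spaces

Fix $j\ge1$; nodes and weights in this subsection have degree $p_j$.

*Schwarz smoother.* Choose an overlap $0\le\ell_j\le p_j-1$ and let
$$
\delta_j=1+\xi_{\ell_j+1}\approx(\ell_j+1)^2/p_j^2 .
$$
If $K'$ meets $K$, let $d_K$ on $K'$ be the distance from $K\cap K'$, measured in the maximum norm of the reference coordinates of $K'$. Set $\phi_K=(1-d_K/\delta_j)_+$ on such elements and $\phi_K=0$ elsewhere.

The function $\phi_K$ is continuous. Indeed, let $F$ be the intersection of two elements. If $F$ meets $K$, then $d_K$ on $F$ is, from both sides, the reference distance within $F$ from $F\cap K$. If it does not, then $\phi_K=0$ on $F$, because disjoint faces of $\widehat K$ are at distance $2\ge\delta_j$. The local spaces are
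$$
V_{j,K}=\{v\in V_j: v=0\text{ at all nodes where }\phi_K=0\},\qquad K\in\mathcal T.
$$
Their unknowns are the nodes of $K$ and $\ell_j$ further layers in each neighbour, as in [14, 23].

*Jacobi smoother.* The local spaces are the one-dimensional spans of the nodal basis functions of $V_j$.

In either case, let $V_{j,i}$ denote the local spaces, $\Pi_{j,i}$ the $a_j$-orthogonal projections onto them, and $T_j=\sum_i\Pi_{j,i}$. We set
$$
[\![v]\!]_j^2=\inf\Big\{\sum_i\|v_i\|_{a_j}^2: v=\sum_iv_i,\ v_i\in V_{j,i}\Big\}.
$$
The standard identities of Schwarz theory [25] read
$$
a_j(T_j^{-1}v,v)=[\![v]\!]_j^2,\qquad a_j(T_jy,y)=\sup_{v\in V_j\setminus\{0\}}\frac{a_j(y,v)^2}{[\![v]\!]_j^2}. \tag{2.1}
$$
In the Jacobi case, applying (1.5) to the nodal basis functions gives
$$
[\![v]\!]_j^2\approx\sum_Kh_K^{d-2}\sum_r\sum_{x'}\rho_{x'}\sum_i\rho_i^{-1}\hat v(x',\xi_i)^2. \tag{2.2}
$$
The two smoothers will be treated together by means of the *effective width*
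$$
\tau_j=\delta_j\quad\text{(Schwarz)},\qquad\tau_j=\frac1{p_j^2\log p_j}\quad\text{(Jacobi)}.
$$

### 2.2 Smoothing operators

One basic smoothing step has error operator $I-B_j$, on which we assume the following.

- (**A3**) **Basic step.** $B_j$ is $a_j$-selfadjoint, $B_j\le I$, and $a_j(B_jv,v)\approx a_j(T_jv,v)$ for all $v\in V_j$.

**Lemma 2.1** (admissible smoothers). *We have $\lambda_{\max}(T_j)\lesssim1$, so (**A3**) holds for the damped additive smoother $B_j=\omega T_j$ with a suitable $\omega\approx1$. In the Schwarz case it also holds for one forward and one backward multiplicative sweep, in any ordering.*

*Proof.* By (2.1), the first claim amounts to $|v|_1\lesssim[\![v]\!]_j$. In the Jacobi case this follows from (1.5) and (2.2). In the Schwarz case it holds because only a bounded number of local spaces are nonzero on each element.

For a forward sweep let $v_0=v$, $z_i=\Pi_{j,i}v_{i-1}$ and $v_i=v_{i-1}-z_i$. Then
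$$
a_j(B_jv,v)=\|v\|_{a_j}^2-\Big\|v-\sum_iz_i\Big\|_{a_j}^2=\sum_i\|z_i\|_{a_j}^2 .
$$
The middle expression is at most $2\sum_ia_j(\Pi_{j,i}v,z_i)$, so Cauchy–Schwarz gives $B_j\le4T_j$. Conversely, $\Pi_{j,i}v=z_i+\sum_{k<i}\Pi_{j,i}z_k$, and each local space is orthogonal to all but a bounded number of the others. Hence $\sum_i\|\Pi_{j,i}v\|_{a_j}^2\lesssim\sum_i\|z_i\|_{a_j}^2$. ∎

Additive smoothers with uniformly spectrally equivalent local solvers satisfy (**A3**) as well, after damping. For $m\ge1$ we define $G_j=q(B_j)$ and the parameter $\mu$ by one of the choices
$$
q(\lambda)=(1-\lambda)^m,\quad\mu=m;\qquad\qquad q(\sin^2\theta)=\frac{\sin(2m+1)\theta}{(2m+1)\sin\theta},\quad\mu=m^2 .
$$
The second is the fourth-kind Chebyshev smoother of [13]. Both require $m$ basic steps.

**Lemma 2.2** (smoothing polynomials). *For $0<\lambda\le1$, we have $-\frac12\le q(\lambda)<1$ and $1-q(\lambda)\approx\min\{1,\mu\lambda\}$.*

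*Proof.* The first choice is elementary. For the second, let $\lambda=\sin^2\theta$ with $0<\theta\le\pi/2$. Then $1-q(\lambda)=\frac4{2m+1}\sum_{k=1}^m\sin^2k\theta\lesssim\min\{1,m^2\lambda\}$. If $(2m+1)\theta\le\pi$, then $q\ge0$ and $\sin k\theta\ge\frac2\pi k\sin\theta$, so $1-q\gtrsim m^2\lambda$. Otherwise $(2m+1)\sin\theta\ge2$ and $|q|\le\frac12$. ∎

Let $D_j(z)^2=\|z\|_{a_j}^2-\|G_jz\|_{a_j}^2$ be the energy removed from $z$ by smoothing. Since $q\ge-\frac12$, for all $j\ge0$ we have
$$
\|(I-G_j)z\|_{a_j}^2\le3D_j(z)^2,\qquad a_j((I-G_j)z,z)\le2D_j(z)^2. \tag{2.3}
$$

### 2.3 Error propagation operators

With non-inherited forms, $E_s$ need not equal $EE^*$. The next lemma replaces this identity.

**Lemma 2.3** (symmetric and one-sided cycles). *The cycle without post-smoothing has error operator $E^*$. The operator $MA_J$ is selfadjoint, and*
$$
MA_J\le I-EE^*\le4MA_J .
$$

*Proof.* The approximate inverse of the cycle without pre-smoothing satisfies
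$$
C_jg=(I-G_j)A_j^{-1}g+G_jC_{j-1}(g|_{V_{j-1}}).
$$
Transposing this recursion gives the one for the cycle without post-smoothing, which proves the first claim. Similarly, $M_j=\mathtt{MG}(j,\cdot)$ satisfies
$$
M_jg=(I-G_j^2)A_j^{-1}g+G_jM_{j-1}\big((g\circ G_j)|_{V_{j-1}}\big), \tag{2.4}
$$
and is therefore symmetric.

Let $f=A_Jy$. Let $g_j$ be the right-hand side that reaches level $j$, and set $z_j=A_j^{-1}g_j$ and $d_j=(I-G_j)z_j$. By (1.1), $g_j=f-\sum_{k>j}a(d_k,\cdot)$ on $V_j$. By (2.4),
$$
f(Mf)=\sum_jD_j(z_j)^2,\qquad D_j(z_j)^2=2g_j(d_j)-\|d_j\|_{a_j}^2 .
$$
The cycle without post-smoothing returns $x=\sum_jd_j$. Expanding $\|x\|_{a_J}^2$ with (1.1), we obtain
$$
\|y\|_{a_J}^2-\|E^*y\|_{a_J}^2=2f(x)-\|x\|_{a_J}^2=\sum_jD_j(z_j)^2+\sum_{j<J}\big(\|d_j\|_{a_j}^2-|d_j|_1^2\big).
$$
By (1.1) and (2.3), the last sum lies between $0$ and $3f(Mf)$. ∎

## 3 Convergence analysis

The main result is proved in Section 3.4, after three preparatory steps. Section 3.1 decomposes a function over the levels, and Section 3.2 splits each component into local pieces. Section 3.3 constructs errors on which the algorithm is slow.

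### 3.1 Multilevel decomposition

Let $P_j:H^1_0(\Omega)\to V_j$ be the $a$-orthogonal projection.

**Theorem 3.1** (multilevel decomposition). *Let $0\le L\le J$ and $u\in V_L$. There are $s_j\in V_j$, $0\le j\le L$, with $s_L=u$, such that the differences $u_j=s_j-s_{j-1}$, where $s_{-1}=0$, satisfy*
$$
\sum_{j=0}^L|u_j|_1^2+\sum_{j=1}^Lp_{j-1}^2\|u_j\|_h^2+\sum_{j=0}^{L-1}|P_ju-s_j|_1^2\lesssim|u|_1^2 .
$$

The proof rests on two lemmas. Estimates like (3.1) below are known from [17]. We construct an approximant that also satisfies (3.2), using the translation argument of [21].

**Lemma 3.2** (approximation). *For $v\in H^1_0(\Omega)$ and $n\ge1$ there is $v_n\in S_n$ such that*
$$
|v_n|_1+n\|v-v_n\|_h\lesssim|v|_1 . \tag{3.1}
$$
*If $\Delta v\in L^2(\Omega)$, then also*
$$
|v-v_n|_1^2\lesssim n^{-1}|v|_1\big(|v|_1+\|h\Delta v\|_0\big). \tag{3.2}
$$

*Proof.* Cover each element $K$ by a bounded number of balls, centred in $K$, of radius $\varepsilon h_K/2$. Let $U_i$ be the doubled balls and $r_i$ their radii. Let $\chi_i$ be a smooth partition of unity on $\overline\Omega$ with $\operatorname{supp}\chi_i\subset U_i$ and $|D^s\chi_i|\lesssim r_i^{-s}$ for $s\le3$. Let $U_i^*$ be a fixed dilation of $U_i$ that contains $2U_k$ whenever $U_k$ meets $U_i$.

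We fix $\varepsilon$ so small that two properties hold. First, by (**A1**), each $U_i^*$ meets only elements of size $\approx r_i$, and these balls have bounded overlap. Second, since $\Omega$ is Lipschitz, there is a ball $Z_i$ of radius $\approx1$ inside the unit ball such that
$$
(\Omega\cap U_i)+\eta z\subset\Omega\qquad\forall z\in Z_i,\ 0<\eta\le r_i .
$$

Extend $v$ by zero. Let $c_i$ be its mean over $U_i$ if $U_i\subset\Omega$, and $c_i=0$ otherwise. In the latter case $v$ vanishes on a fixed proportion of $2U_i$. The Poincaré inequality therefore gives $\|v-c_k\|_{0,U_i^*}\lesssim r_i|v|_{1,U_i^*}$ whenever $U_k$ meets $U_i$. Write
$$
v=v^0+\sum_iv^i,\qquad v^0=\sum_ic_i\chi_i,\qquad v^i=\chi_i(v-c_i)\in H^1_0(\Omega).
$$
The function $v^0$ vanishes on $\partial\Omega$, and $v^0-c_i=\sum_k(c_k-c_i)\chi_k$. Hence
$$
\sum_{s=1}^3r_i^{s-1}|v^0|_{s,\Omega\cap U_i}+|v^i|_1\lesssim|v|_{1,U_i^*},\qquad
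r_i\|\Delta v^i\|_{0,\Omega}\lesssim|v|_{1,U_i^*}+r_i\|\Delta v\|_{0,\Omega\cap U_i}, \tag{3.3}
$$
the second bound being used only if $\Delta v\in L^2(\Omega)$.

Set $\eta_i=r_i/n$. For $z\in Z_i$, the translate $v^i_z=v^i(\cdot-\eta_iz)$ belongs to $H^1_0(\Omega)$. It satisfies $|v^i_z|_1=|v^i|_1$ and $\|v^i-v^i_z\|_0\le\eta_i|v^i|_1$. Let $\gamma_i=\sup_{z\in Z_i}|v^i-v^i_z|_1\le2|v^i|_1$. If $\Delta v\in L^2(\Omega)$, then
$$
|v^i-v^i_z|_1^2=2a(v^i,v^i-v^i_z)\le2\eta_i\|\Delta v^i\|_{0,\Omega}|v^i|_1 . \tag{3.4}
$$

Let $w^i=\int\zeta_i(z)v^i_z\,dz$, where $\zeta_i\ge0$ is a standard bump function on $Z_i$ with unit integral. Then $w^i$ is smooth, is supported in $2U_i$ and vanishes on $\partial\Omega$. Since the derivatives of $\zeta_i$ have zero integral,
$$
\|v^i-w^i\|_0\le\eta_i|v^i|_1,\qquad|v^i-w^i|_1\le\gamma_i,\qquad|w^i|_s\lesssim\eta_i^{1-s}\gamma_i\quad(s=2,3).
$$
Put $w=v^0+\sum_iw^i$ and $v_n=I_nw\in S_n$. We apply (1.4) modulo constants on each element and use (3.3) to get
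$$
|w-v_n|_1^2+n^2\|w-v_n\|_h^2\lesssim n^{-4}\sum_K\sum_{s=1}^3h_K^{2s-2}|w|_{s,K}^2\lesssim n^{-4}|v|_1^2+\sum_i\gamma_i^2 .
$$
Moreover, $|v-w|_1^2\lesssim\sum_i\gamma_i^2\lesssim|v|_1^2$ and $n\|v-w\|_h\lesssim|v|_1$. This proves (3.1). Bounding $\sum_i\gamma_i^2$ by (3.4) and (3.3) proves (3.2). ∎

For $N\ge1$ we introduce on $H^1_0(\Omega)$ the norm
$$
\mathcal K_N(w)=\min_{v\in H^1_0(\Omega)}\big(|v|_1^2+N^2\|w-v\|_h^2\big)^{1/2}.
$$

**Lemma 3.3** (duality). *If $w\in H^1_0(\Omega)$ is $a$-orthogonal to $S_n$, then $\mathcal K_N(w)\lesssim(N/n)^{1/2}|w|_1$.*

*Proof.* The minimizer $v$ solves $-\Delta v=N^2h^{-2}(w-v)$. Consequently $\mathcal K_N(w)^2=a(v,w)$, $|v|_1\le\mathcal K_N(w)$ and $\|h\Delta v\|_0\le N\mathcal K_N(w)$. By orthogonality and (3.2),
$$
\mathcal K_N(w)^2=a(v-v_n,w)\lesssim(N/n)^{1/2}\mathcal K_N(w)\,|w|_1 .\qquad∎
$$

*Proof of Theorem 3.1.* Let $w_0=P_0u$ and $w_j=(P_j-P_{j-1})u$ for $j\ge1$, so that $\sum_j|w_j|_1^2=|u|_1^2$. For $k<L$, Lemma 3.3 gives
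$$
\kappa_k:=\mathcal K_{p_k}(u-P_ku)\lesssim\sum_{j>k}\Big(\frac{p_k}{p_{j-1}}\Big)^{1/2}|w_j|_1\le\sum_{j>k}\Big(\frac23\Big)^{(j-1-k)/2}|w_j|_1 .
$$
By Young's inequality for sequences, $\sum_k\kappa_k^2\lesssim|u|_1^2$. Let $v$ be the minimizer defining $\kappa_k$, let $v_{p_k}\in V_k$ be its approximant from Lemma 3.2, and set $s_k=P_ku+v_{p_k}$. By (3.1),
$$
|P_ku-s_k|_1+p_k\|u-s_k\|_h\lesssim\kappa_k .
$$
Set $\kappa_L=\kappa_{-1}=0$. The triangle inequality gives $|u_j|_1\lesssim|w_j|_1+\kappa_j+\kappa_{j-1}$ and, for $j\ge1$, $p_{j-1}\|u_j\|_h\lesssim\kappa_j+\kappa_{j-1}$. We square these bounds and sum over $j$. ∎

### 3.2 Bounds for the local spaces

The following lemma is a nodal version of the small-overlap argument of [10].

**Lemma 3.4** (local splitting). *For $j\ge1$, $v\in V_j$ and $N\ge1$,*
$$
[\![v]\!]_j^2\lesssim\Big(1+\frac1{\tau_jN}\Big)\big(|v|_1^2+N^2\|v\|_h^2\big).
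$$

*Proof.* By (1.6) and scaling, it suffices to show
$$
[\![v]\!]_j^2\lesssim|v|_1^2+\tau_j^{-1}\sum_Kh_K^{d-2}\Lambda(v\circ F_K).
$$
In the Jacobi case this follows from (2.2), because $\sum_i\rho_i^{-1}\approx p_j^2\log p_j$ by (1.2).

In the Schwarz case, set $\theta_K=\phi_K/\sum_{K'}\phi_{K'}$; the denominator is at least $1$. The functions $v_K=I_{p_j}(\theta_Kv)$ belong to $V_{j,K}$ and sum to $v$. Consider a grid line of any element. The increment of $\theta_K$ from $\xi_i$ to $\xi_{i+1}$ is $O(\rho_i/\delta_j)$, and it vanishes except on the first and the last $\ell_j+1$ intervals. The weights of these intervals sum to $O(\delta_j)$. The discrete product rule in (1.5) thus gives
$$
|\hat v_K|_{1,\widehat K}^2\lesssim|\hat v|_{1,\widehat K}^2+\delta_j^{-1}\Lambda(\hat v).
$$
Only a bounded number of the $v_K$ are nonzero on each element, so summation concludes the proof. ∎

From now on we fix a $(d-1)$-dimensional face $F$ shared by two elements $K_F$ and $K_F'$, and set $H=h_{K_F}$. We choose their reference coordinates so that $F$ corresponds to $\widehat F=\{t_d=-1\}$ in both, with the same parametrization.

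**Lemma 3.5** (traces of local functions). *In the Schwarz case, for all $j\ge1$, $K\in\mathcal T$ and $v\in V_{j,K}$,*
$$
\|\hat v\|_{0,\widehat F}^2\lesssim\delta_jH^{2-d}|v|_1^2 .
$$

*Proof.* We work on one of the elements $K_F$, $K_F'$ that differs from $K$. If it does not meet $K$, then $v$ vanishes on it. Otherwise, its intersection with $K$ lies in a face, say $\{t_r=-1\}$, and $\hat v$ vanishes at all nodes with $t_r\ge\xi_{\ell_j+1}$. On each grid line in direction $r$, we then have
$$
\hat v(x',\xi_i)^2\le\delta_j|\hat v(x',\cdot)|_1^2\quad(i\le\ell_j),\qquad\sum_{i\le\ell_j}\rho_i\lesssim\delta_j .
$$
By (1.3), $\|\hat v\|_{0,\widehat K}\lesssim\delta_j|\hat v|_{1,\widehat K}$. We insert this into the trace inequality $\|\hat v\|_{0,\widehat F}^2\lesssim\|\hat v\|_{0,\widehat K}\|\hat v\|_{1,\widehat K}$ and scale. ∎

### 3.3 Slowly damped errors

For a lowest-order coarse space, lower bounds for small overlap were proved in [5]. Here the error must be orthogonal to a coarse space of high degree. We obtain it by prescribing a residual whose low-order Legendre moments vanish.

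Let $1\le N<p$. Using the nodes and weights of degree $p$ on $K_F$, and grid lines in direction $d$, define
$$
f^N(v)=\sum_{x'}\rho_{x'}L_{N+1}(x_1')\sum_i\beta_i\,\hat v(x',\xi_i),\qquad y^N=A_J^{-1}f^N .
$$
In the Schwarz case we take $\beta_0=1$ and $\beta_i=0$ for $i>0$. In the Jacobi case we take $\beta_i=(b\rho_i)^{-1}$ if $1+\xi_i\le1/N$ and $\beta_i=0$ otherwise, with $b$ chosen so that $\sum_i\beta_i=1$. By (1.2), the admitted indices include $i=0$ and all $i\le c\sqrt p$, for some $c\gtrsim1$. Hence
$$
b\gtrsim p^2\log p . \tag{3.5}
$$
In both cases, Cauchy–Schwarz, (1.3) and $\|L_{N+1}\|_0^2=2/(2N+3)$ give
$$
f^N(v)^2\lesssim N^{-1}\sum_{x'}\rho_{x'}\sum_i\beta_i\,\hat v(x',\xi_i)^2 . \tag{3.6}
$$

**Lemma 3.6** (slow errors). *The following statements hold.*

1. *$f^N$ vanishes on $S_N$.*
2. *$\|y^N\|_{a_J}\approx H^{1-d/2}/N$, and there is $v^N\in S_{N+1}\setminus\{0\}$ with $f^N(v^N)\gtrsim\|y^N\|_{a_J}|v^N|_1$.*
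3. *For $v\in V_J$, we have $f^N(v)^2\lesssim\tau_JN\|y^N\|_{a_J}^2[\![v]\!]_J^2$. In the Schwarz case, $f^N(v)^2\lesssim\delta_kN\|y^N\|_{a_J}^2[\![v]\!]_k^2$ for $v\in V_k$ and every level $k\ge1$.*

*Proof.* The first claim follows from the orthogonality of $L_{N+1}$ to $\mathbb P_N$, since the GLL rule is exact for degree $2N+1\le2p-1$.

For the second claim, let $\psi=L_{N+1}-L_{N-1}$ and $\varphi(t)=((1-t)/2)^N$. Since $\psi'=(2N+1)L_N$,
$$
\|\psi\|_0^2+\|\varphi\|_0^2\lesssim N^{-1},\qquad|\psi|_1^2+|\varphi|_1^2\lesssim N .
$$
On both $K_F$ and $K_F'$, set $\hat v^N=\psi(t_1)\varphi(t_2)$ if $d=2$, and $\hat v^N=\psi(t_1)(1-t_2^2)\varphi(t_3)$ if $d=3$. This function vanishes on all faces other than $F$. Its extension by zero thus belongs to $S_{N+1}$, and $|v^N|_1\lesssim H^{d/2-1}$.

We have $\varphi(\xi_i)\ge\frac12$ whenever $\beta_i\ne0$. By exactness of the rule and (1.3), the discrete product of $L_{N+1}$ and $\psi$ is at least $2/(2N+3)$. Therefore $f^N(v^N)\gtrsim1/N$, and $\|y^N\|_{a_J}\gtrsim H^{1-d/2}/N$.

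Conversely, let $w\in V_J$ and let $w_N\in S_N$ be given by Lemma 3.2. By the first claim, (3.6), (1.6) and (3.1),
$$
f^N(w)^2=f^N(w-w_N)^2\lesssim N^{-1}\Lambda(\hat w-\hat w_N)\lesssim N^{-2}H^{2-d}|w|_1^2 .
$$
This completes the proof of the second claim.

In the Jacobi case, (3.6), (3.5) and (2.2) give $f^N(v)^2\lesssim N^{-1}\tau_JH^{2-d}[\![v]\!]_J^2$. In the Schwarz case, (3.6) and (1.3) give $f^N(v)^2\lesssim N^{-1}\|\hat v\|_{0,\widehat F}^2$. Only a bounded number of local spaces are nonzero on $F$, so Lemma 3.5 yields $f^N(v)^2\lesssim N^{-1}\delta_kH^{2-d}[\![v]\!]_k^2$. The third claim follows because $N^{-1}H^{2-d}\approx N\|y^N\|_{a_J}^2$. ∎

### 3.4 Convergence of the V-cycle

We set
$$
\sigma_j=\min\{1,\mu\tau_jp_{j-1}\},\qquad1\le j\le J .
$$
Given $y\in V_J$, let $f=A_Jy$ and $y_j=A_j^{-1}(f|_{V_j})$. The cycle without pre-smoothing starts from $x_{-1}=0$ and computes
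$$
z_j=y_j-x_{j-1},\qquad d_j=(I-G_j)z_j,\qquad x_j=x_{j-1}+d_j,\qquad j=0,\dots,J, \tag{3.7}
$$
so that $Ey=y-x_J$. We abbreviate $D_j=D_j(z_j)$ and $Q(y)=\|y\|_{a_J}^2-\|Ey\|_{a_J}^2$. The next lemma adapts the subspace correction argument of [3, 26] to non-inherited forms; its first part uses the monotonicity condition of [4].

**Lemma 3.7** (energy decrease). *We have $\sum_jD_j^2\le Q(y)$. Moreover, for $1\le L\le J$ and $u\in V_L$,*
$$
f(u)^2\lesssim\Big(\min_{1\le j\le L}\sigma_j\Big)^{-1}Q(y)\,|u|_1^2 .
$$

*Proof.* Let $\Phi_j(x)=\|x\|_{a_j}^2-2f(x)=\|y_j-x\|_{a_j}^2-\|y_j\|_{a_j}^2$. By (1.1), $\Phi_j\le\Phi_{j-1}$ on $V_{j-1}$. Thus $\Phi_0(x_0)=-D_0^2$ and
$$
\Phi_j(x_j)=\Phi_j(x_{j-1})-D_j^2\le\Phi_{j-1}(x_{j-1})-D_j^2 .
$$
Since $\Phi_J(x_J)=-Q(y)$, the first claim follows.

Decompose $u$ as in Theorem 3.1. By (1.1), $f(u_j)=a_j(z_j,u_j)+a(x_{j-1},u_j)$. Summing over $j$ and using $x_{j-1}=\sum_{k<j}d_k$, we find
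$$
f(u)=\sum_{j=0}^La_j(z_j,u_j)+\sum_{k=0}^{L-1}a(d_k,P_ku-s_k).
$$
By (1.1) and (2.3), $|d_k|_1^2\le3D_k^2$. Also, $a_0(z_0,u_0)^2\lesssim D_0^2|u_0|_1^2$. For $j\ge1$, Lemma 2.2 gives $(1-q(\lambda)^2)^{-1}\lesssim1+(\mu\lambda)^{-1}$. Using (**A3**), (2.1) and Lemma 3.4 with $N=p_{j-1}$, we obtain
$$
\begin{aligned}
a_j(z_j,u_j)^2&\le D_j^2\,a_j\big((I-G_j^2)^{-1}u_j,u_j\big)\lesssim D_j^2\big(|u_j|_1^2+\mu^{-1}[\![u_j]\!]_j^2\big)\\
&\lesssim D_j^2\,\sigma_j^{-1}\big(|u_j|_1^2+p_{j-1}^2\|u_j\|_h^2\big).
\end{aligned}
$$
Cauchy–Schwarz over the levels and Theorem 3.1 conclude the proof. ∎

**Theorem 3.8** (convergence factor). *Under (**A1**)–(**A3**),*
$$
\min_{1\le j\le J}\sigma_j\ \lesssim\ 1-\|E_s\|\ \approx\ 1-\|E\|^2\ \lesssim\ \sigma_J .
$$
*The spectral condition number of $MA_J$ is comparable to $(1-\|E_s\|)^{-1}$. The constants do not depend on the element sizes, the degrees, the overlaps, $m$ or $J$.*

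*Proof.* Lemma 3.7 with $L=J$ and $u=y$ gives $Q(y)\gtrsim(\min_j\sigma_j)\|y\|_{a_J}^2$. This is the lower bound for $1-\|E\|^2$.

For the upper bound, take $y=y^N$ with $N=p_{J-1}$. By Lemma 3.6(1), $y_j=x_j=0$ for $j<J$, so $Ey=G_Jy$. Lemma 2.2, (**A3**), (2.1) and Lemma 3.6(3) give
$$
Q(y)=a_J\big((I-G_J^2)y,y\big)\lesssim\mu\,a_J(T_Jy,y)\lesssim\mu\tau_Jp_{J-1}\|y\|_{a_J}^2 .
$$
Together with $1-\|E\|^2\le1$, this proves the upper bound.

By Lemma 2.3, the spectrum of $MA_J$ lies in $(0,1]$, and $1-\|E_s\|=\lambda_{\min}(MA_J)\approx1-\|E\|^2$. Finally, let $y\ne0$ belong to a local space of level $J$. Then (2.4) and Lemma 2.2 give
$$
a_J(MA_Jy,y)\ge D_J(y)^2\gtrsim a_J(T_Jy,y)\ge\|y\|_{a_J}^2 .
$$
Hence $\lambda_{\max}(MA_J)\approx1$. ∎

**Corollary 3.9** (standard hierarchies). *Assume in addition that $p_j\le4p_{j-1}$ for all $j$.*

1. *For the Schwarz smoother with $\ell_j=\min\{\ell,p_j-1\}$, where $0\le\ell<p$, we have $1-\|E_s\|\approx\min\{1,\mu(\ell+1)^2/p\}$.*
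2. *For the Schwarz smoother with $\ell_j=\lceil\sqrt{p_j}\,\rceil-1$, we have $\|E_s\|\le1-c$ with $c\gtrsim1$, already for $m=1$.*
3. *For the Jacobi smoother, $1-\|E_s\|\approx\min\{1,\mu/(p\log p)\}$.*

*Proof.* Here $\sigma_j\approx\min\{1,\mu(\ell_j+1)^2/p_j\}$ in the Schwarz case and $\sigma_j\approx\min\{1,\mu/(p_j\log p_j)\}$ in the Jacobi case. For each of the three choices, $\min_j\sigma_j\approx\sigma_J$. ∎

**Remark 1.** On a Cartesian mesh, the local problems in Corollary 3.9(2) have at most $(p+2\sqrt p+1)^d$ unknowns. The ratio to the number of unknowns of one element tends to $1$, whereas for vertex patches it tends to $2^d$. If the overlap is kept fixed instead, a Chebyshev degree of order $\sqrt p$ is necessary and sufficient for robustness. For Jacobi, the required Chebyshev degree is of order $\sqrt{p\log p}$.

**Remark 2.** For $J=1$ and $m=1$, Theorem 3.8 gives a condition number comparable to $1+1/(\delta_1p_0)$ for the Schwarz smoother. The case $p_0=1$ agrees with the classical estimates [5, 9, 10]. Furthermore, by (1.3), the GLL form on non-affine elements is spectrally equivalent to $a$. The cycle built from $a$ therefore preconditions that form with a condition number of the same order.

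## 4 Weighted smoothers and Krylov acceleration

In practice the local corrections are often weighted, and the cycle is used inside a Krylov method. In this section we show that neither weighting nor Krylov acceleration of the symmetric cycle makes a fixed overlap robust.

### 4.1 Weighted and restricted Schwarz smoothers

Consider any iteration $x^0=0,x^1,\dots$ for $A_Jy=f$, with errors $e^k=y-x^k$, in which each step is of one of two kinds.

- A *coarse step* adds an arbitrary element of $V_{J-1}$.
- A *smoothing step* adds $\sum_KW_Kz_K$, where $z_K\in V_{J,K}$, $\|z_K\|_{a_J}\le C_0\|e^k\|_{a_J}$, and $W_K$ multiplies the nodal values by numbers of modulus at most $C_0$.

The weights and the local solvers may change from step to step. This class contains the weightings of [14, 23], restricted additive Schwarz [7], and coloured multiplicative sweeps. It allows any type of cycle on the coarser levels, including exact coarse solves.

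**Theorem 4.1** (arbitrary weights). *There is a right-hand side $f\ne0$ such that every iteration in this class satisfies, for all $n$,*
$$
\|e^n\|_{a_J}\ge\|e^0\|_{a_J}-C(\delta_Jp_{J-1})^{1/2}\sum_{\substack{k<n\\ \text{step }k\text{ smoothing}}}\|e^k\|_{a_J},
$$
*with $C\lesssim C_0^2$. In particular, suppose that for every $\nu\ge0$ the error entering the $(\nu+1)$-st smoothing step is at most $C_1\alpha^\nu\|e^0\|_{a_J}$, with $0<\alpha<1$. Then*
$$
\frac{C_1}{1-\alpha}\gtrsim\frac{\sqrt p}{C_0^2(\ell_J+1)} .
$$

*Proof.* Take $N=p_{J-1}$, and let $f=f^N$ and $y=y^N$ be those of the Schwarz case. Coarse steps do not change $f(x^k)$. The right-hand side of (3.6) involves only the moduli of the nodal values on $F$. By (1.3), Lemma 3.5 and Lemma 3.6(2), it follows that
$$
|f(W_Kz_K)|\lesssim C_0N^{-1/2}\|\hat z_K\|_{0,\widehat F}\lesssim C_0^2(\delta_JN)^{1/2}\|y\|_{a_J}\|e^k\|_{a_J}.
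$$
Only a bounded number of elements $K$ contribute. We sum over the steps and use
$$
f(x^n)=a_J(y,y-e^n)\ge\|y\|_{a_J}\big(\|y\|_{a_J}-\|e^n\|_{a_J}\big)
$$
to obtain the first claim. For the second, let $n\to\infty$ along the smoothing steps and note that $\delta_Jp_{J-1}\lesssim(\ell_J+1)^2/p$. ∎

Hence no choice of bounded weights gives geometric convergence with $p$-independent $C_1$ and $\alpha$ unless $\ell_J+1\gtrsim\sqrt p$. For a cycle with one pre-smoothing step and no post-smoothing, the errors entering the smoothing steps are those of the multigrid iterates themselves.

### 4.2 The cycle as a preconditioner for conjugate gradients

A large condition number does not by itself exclude fast convergence of conjugate gradients. To exclude it, we show that each level contributes an eigenvalue at its own scale.

**Theorem 4.2** (conjugate gradients). *Let $p_0=1$ and $p_j\le4p_{j-1}$. Use the Schwarz smoother with $\ell_j=\min\{\ell,p_j-1\}$, where $\ell$ and $m$ are fixed. There is a right-hand side for which the conjugate gradient method, preconditioned by $M$ and started from zero, needs at least $c\log p$ iterations to halve the energy error. The constant $c>0$ is independent of $p$.*

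*Proof.* In this proof the constants may depend on $\ell$ and $m$. Thus $\delta_k\approx p_k^{-2}$ and $\sigma_k\approx p_k^{-1}$. Let $Y=I-E^*E$, so that $Q(w)=a_J(Yw,w)$. Fix $1\le j\le J$, and take $N=p_{j-1}$, $y=y^N$ and $v=v^N\in V_j$.

In (3.7) we have $d_k=0$ for $k<j$. For $k\ge j$, Cauchy–Schwarz, (2.3), Lemma 2.2, (2.1) and Lemma 3.6(3) give
$$
f^N(d_k)=a_k\big(y_k,(I-G_k)z_k\big)\lesssim a_k(T_ky_k,y_k)^{1/2}D_k\lesssim(\delta_kN)^{1/2}\|y\|_{a_J}D_k .
$$
Now $Q(y)\le2f^N(x_J)=2\sum_kf^N(d_k)$, while $\sum_kD_k^2\le Q(y)$ and $\sum_{k\ge j}\delta_kN\lesssim1/p_j$. This proves the first of the three bounds
$$
a_J(Yy,y)\lesssim p_j^{-1}\|y\|_{a_J}^2,\qquad a_J(Y^{-1}v,v)\lesssim p_j\|v\|_{a_J}^2,\qquad a_J(y,v)\gtrsim\|y\|_{a_J}\|v\|_{a_J}.
$$
The second follows from Lemma 3.7 with $L=j$, because $a_J(Y^{-1}v,v)=\sup_{w\ne0}a_J(w,v)^2/Q(w)$. The third is Lemma 3.6(2).

Expand $y$ and $v$ in eigenvectors of $Y$. By the first two bounds, the eigenvalues outside $[(Rp_j)^{-1},R/p_j]$ contribute at most $CR^{-1/2}\|y\|_{a_J}\|v\|_{a_J}$ to $a_J(y,v)$. For a large fixed $R$, the third bound therefore forces an eigenvalue of $Y$ into this interval. The operators $Y$ and $I-EE^*$ have the same eigenvalues. By Lemma 2.3 and the min–max principle, $MA_J$ has an eigenvalue $\approx1/p_j$ for each $j$.

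Selecting levels at a fixed spacing, we obtain $n\gtrsim J\gtrsim\log p$ eigenvalues of $MA_J$ with $\lambda_{i+1}\ge10\lambda_i$, and $a_J$-orthonormal eigenvectors $\psi_i$. Let $l_i=\prod_{k\ne i}\lambda_k/(\lambda_k-\lambda_i)$ be the values at $0$ of the associated Lagrange polynomials. Since $\prod_{k\ge1}(1-10^{-k})\ge\frac89$, we have
$$
|l_i|\le(9/8)^2\,10^{1-i},\qquad\sum_i|l_i|<2 .
$$
Choose the right-hand side so that $e^0=\sum_i|l_i|^{1/2}\psi_i$. After fewer than $n$ iterations, the error is $e=\pi(MA_J)e^0$ with $\pi\in\mathbb P_{n-1}$ and $\pi(0)=1$. Hence
$$
1=\sum_il_i\pi(\lambda_i)\le\|e^0\|_{a_J}\|e\|_{a_J}.
$$
As $\|e^0\|_{a_J}^2<2$, it follows that $\|e\|_{a_J}>\frac12\|e^0\|_{a_J}$. ∎

We do not claim that the logarithm in Theorem 4.2 is sharp. Theorem 3.8 gives the upper bound $O(\sqrt p)$ for the number of iterations.

## 5 Comparison with published numerical results

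We report no new computations. Table 1 reproduces measurements from [23, Section 4.1] on a periodic mesh of $8\times8$ squares, with degree halving, one pre-smoothing step and no post-smoothing. This setting differs from that of Theorem 3.8 in the boundary conditions and in the symmetry of the smoothers, so the comparison is qualitative.

| Smoother | Overlap | $p=8$ | $p=16$ | $p=32$ |
|---|---|---|---|---|
| multiplicative | $\ell_j=1$ | 1.29 | 1.26 | 0.76 |
| quintic weights | $\ell_j=1$ | 1.29 | 0.84 | 0.43 |
| arithmetic mean | $\ell_j=1$ | 0.40 | 0.34 | 0.32 |
| multiplicative | $\ell_j=\lfloor p_j/8\rfloor$ | 1.30 | 1.40 | 1.56 |
| quintic weights | $\ell_j=\lfloor p_j/8\rfloor$ | 1.28 | 1.28 | 1.50 |

*Table 1. Decimal digits of residual reduction per cycle, from [23].*

With one layer of overlap, the rates of the two fast smoothers drop by factors of about $1.7$ and $2$ between $p=16$ and $p=32$. This is consistent with the $1/p$ behaviour in Corollary 3.9(1). The arithmetically weighted smoother appears robust over this range, but Theorem 4.1 shows that, in our setting, such behaviour cannot persist as $p\to\infty$. The degrees tested are too small to distinguish an overlap of $p/8$ layers from one of order $\sqrt p$. For the smoothers of Section 2, Corollary 3.9(2) shows that the latter suffices.
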